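# Shape differentiability of a planar fluid–structure problem under large loads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calisti, Lucardesi and Scheid proved that the steady state of an incompressible elastic body in a planar Stokes flow is differentiable with respect to the reference shape of the body, provided the loads are small. We treat loads of any size, Navier–Stokes flow and $C^{1,\alpha}$ shapes. The linearization at an equilibrium is Fredholm exactly when the complex wall stress omits two explicit values, and its index is minus twice the sum of two winding numbers. For generic loads, every equilibrium of index zero is locally unique and Fréchet differentiable in the shape. This covers all equilibria whose wall stress is below an explicit constant. The constant is sharp: just above it, an open set of loads has continua of equilibria.

## 1. Introduction

### 1.1 The problem

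Fix $\mu,\nu>0$, $\rho\ge0$, $\kappa\in\{0,1\}$, $\alpha\in(0,1)$ and an integer $r\ge1$. Put
$$m=(1+\kappa)\mu,\qquad q=2/(1-\alpha),\qquad \mathbb T=\mathbb R/2\pi\mathbb Z,$$
and identify $\mathbb R^2$ with $\mathbb C$.

Let $B\Subset D_0\Subset D$ be the interiors of three $C^{1,\alpha}$ Jordan curves. The body at rest is $\Omega=D_0\setminus\overline B$. Its outer boundary $\Gamma$ has outer normal $n$ and a regular counterclockwise $C^{1,\alpha}$ parametrization $\gamma:\mathbb T\to\Gamma$. A *load* is a pair $d=(f,g)$ in $\mathcal D_r=W^{r,q}(\mathbb R^2;\mathbb R^2)^2$.

For a displacement $w\in C^{1,\alpha}(\overline\Omega)$, put $T=\mathrm{id}+w$ and $y=T\circ\gamma$. We require $y$ to be a regular counterclockwise parametrization of a Jordan curve $\Sigma\subset D$. The fluid occupies the region $O$ between $\Sigma$ and $\partial D$. An *equilibrium* is a quadruple $\mathsf e=(w,s,u,p)$, with $w,u\in C^{1,\alpha}$ and $s,p\in C^\alpha$ up to the boundary, such that
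$$
\begin{aligned}
&-\mu\Delta w+\nabla s=g,\quad \operatorname{div}w=0\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial B,\\
&-\nu\Delta u+\rho(u\cdot\nabla)u+\nabla p=f,\quad \operatorname{div}u=0\ \text{ in }O,\qquad u=0\ \text{ on }\partial O,\qquad \textstyle\int_Op=0,\\
&\big(\mu(\nabla w+\kappa\nabla w^{\top})-sI\big)n=\big[\big(\nu(\nabla u+\kappa\nabla u^{\top})-pI\big)\circ T\big]\operatorname{cof}(\nabla T)\,n\ \text{ on }\Gamma .
\end{aligned}\tag{1}
$$

The system of [CLS] is the case $\rho=\kappa=0$. The case $\kappa=1$ has symmetric stresses. In [CLS] the pressure is normalized on the undeformed fluid domain, which depends on a choice of extension of $T$. We normalize it on $O$, so that the problem depends only on the shape and the load.

Shapes are varied by $\Omega_\theta=(\mathrm{id}+\theta)(\Omega)$, with $\theta$ small in
$$\Theta=\{\theta\in C^{1,\alpha}(\mathbb R^2;\mathbb R^2):\ \theta=0\text{ on }B\text{ and outside }D\}.$$
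The shape functionals are those of [CLS]:
$$\mathcal J=\int_{\Omega_\theta}j_S(\cdot,w,\nabla w)+\int_Oj_F(\cdot,u,\nabla u),\qquad j_S,j_F\in C^r .$$

### 1.2 Previous results

The best result I know for this problem is [CLS, Theorem 4]. It assumes $\rho=\kappa=0$, boundaries of class $C^3$ or $C^{3,1}$, and **small** loads $f,g\in H^2$. It shows that the transported solution is differentiable in $H^3\times H^2$ along each ray $\theta=tV$ with $V\in H^3$. In the arXiv version, the adjoint state is treated formally.

The related results for steady flow coupled to a deformable structure also assume small data. They include:

- existence, by Grandmont [G] and Galdi–Kyed [GK];
- differentiability with respect to the data, by Wick–Wollner [WW] and Hintermüller–Kröner [HK];
- analyticity with respect to the force for a fluid–beam system, by Mikuš–Muha [MM].

Large-data results are available for spring-mounted rigid bodies; see [BGP]. Domain variations for an unsteady problem are treated in [HUU].

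### 1.3 New results

Define the *complex wall stress* of an equilibrium by
$$Z=(-p+i\nu\operatorname{curl}u)\circ y:\mathbb T\to\mathbb C .$$
Its modulus is the magnitude of the fluid traction on $\Sigma$, and its imaginary part is the wall shear stress. Call $\mathsf e$ *elliptic* if $Z$ omits the two values $-m$ and $4\mu-m$. In that case its *index* is
$$\iota(\mathsf e)=-2\operatorname{wind}(Z+m)-2\operatorname{wind}(Z+m-4\mu),$$
where $\operatorname{wind}$ is the winding number about $0$.

In Section 3 we write (1) near $\mathsf e$ as $F(x,\theta,d)=0$, where $x$ consists of the four fields transported to fixed domains. Let $L=D_xF$ at $\mathsf e$. Call $\mathsf e$ *regular* if it is elliptic and $L$ is onto.

**Theorem 1 (index formula).** At any equilibrium, $L$ is Fredholm if and only if the equilibrium is elliptic. Its real index is then $\iota(\mathsf e)$.

**Theorem 2 (shape differentiability without smallness).**

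(a) There is a dense $G_\delta$ set $\mathcal G\subset\mathcal D_r$ such that, for $d\in\mathcal G$, every elliptic equilibrium is regular.

(b) Let $\mathsf e$ be a regular equilibrium of index $0$ for a load $d$. For $(\theta,d')$ near $(0,d)$ in $\Theta\times\mathcal D_r$, there is exactly one equilibrium near $\mathsf e$. Its transported fields, with values in $C^{1,\alpha}\times C^\alpha$, are Fréchet $C^r$ functions of $(\theta,d')$, and so is $\mathcal J$. For a fixed load that is real-analytic near $\overline D$, they are real-analytic in $\theta$. The adjoint equation $L^*\ell=D_x\mathcal J$ has a unique solution, and
$$\mathcal J'(0)V=D_\theta\mathcal J\,V-\langle\ell,D_\theta F\,V\rangle .$$

(c) Near a regular equilibrium of index $\iota>0$, the equilibria for each nearby $(\theta,d')$ form an $\iota$-dimensional manifold. It has a parametrization that is jointly $C^r$ in $(\theta,d')$ and the $\iota$ parameters.

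(d) The rest state for $d=0$ is regular of index $0$. Thus (b) covers all small loads.

**Corollary.** For $d\in\mathcal G$, the conclusions of Theorem 2(b) hold at every equilibrium with
$$\max|Z|<(1+\kappa)\mu .\tag{2}$$
More generally, it suffices that $m-4\mu<p<m$ at the zeros of the wall shear stress. If there are no such zeros, no size condition is needed.

Indeed, $Z$ then avoids the rays $(-\infty,-m]$ and $[4\mu-m,\infty)$, so both winding numbers vanish.

To continue the small-load solution, we use the following quantity, which is finite exactly for elliptic equilibria:
$$
\begin{aligned}
\mathcal N(\mathsf e)={}&\|w\|_{1,\alpha}+\|s\|_\alpha+\|u\|_{1,\alpha}+\|p\|_\alpha+\sup_{t\ne t'}\frac{|e^{it}-e^{it'}|}{|y(t)-y(t')|}\\
&+\frac1{\operatorname{dist}(\Sigma,\partial D)}+\sup\frac1{|(Z+m)(Z+m-4\mu)|}.
\end{aligned}
$$

**Theorem 3 (global branch).** The set $\mathcal G$ can be chosen so that the following holds for $d\in\mathcal G$. There is an injective continuous curve $(\lambda(t),\mathsf e(t))$, $t\ge0$, starting from the rest state at $\lambda=0$, such that:

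- $\mathsf e(t)$ is an elliptic equilibrium of index $0$ for the load $\lambda(t)d$, and $\lambda(t)>0$ for $t>0$;
- $\lambda(t)+\mathcal N(\mathsf e(t))\to\infty$ as $t\to\infty$.

Moreover, for almost every $\lambda$, all elliptic equilibria of index $0$ for $\lambda d$ are regular, so Theorem 2(b) applies to them.

**Theorem 4 (examples and sharpness).** Let $\rho=0$, let $\Gamma$ be the unit circle, and let $\varepsilon>0$.

(a) There are smooth loads with regular equilibria of index $0$ for which $\min|Z|$ is arbitrarily large.

(b) For every $N\ge1$ there is a nonempty open set of loads, each of which has a $2N$-dimensional manifold of equilibria satisfying
$$\|w\|_{C^1}+\|u\|_{C^1}<\varepsilon,\qquad\max|Z|<(1+\kappa)\mu+\varepsilon.\tag{3}$$
This persists under small changes of shape.

(c) Let $V\in C_c^\infty(D\setminus\overline B)$ satisfy $V\cdot n\ne0$ everywhere on $\Gamma$. There is a smooth load with an elliptic equilibrium satisfying (3) that has no material derivative in the direction $V$. That is, it is not the value at $t=0$ of any family of equilibria on $\Omega_{tV}$ for which $t\mapsto(w_t,s_t)\circ(\mathrm{id}+tV)$ is differentiable at $0$ in $C^{1,\alpha}\times C^\alpha$.

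So the theorem of [CLS] becomes false if smallness is simply deleted. Also, the constant in (2) cannot be increased, even for generic loads.

**Scope.** I do not claim existence for every load, or differentiability at non-elliptic equilibria. Derivatives are taken in $C^{1,\alpha}\times C^\alpha$ rather than $H^3\times H^2$, as is natural for $C^{1,\alpha}$ shapes. Injectivity of $T$ inside $\Omega$ is not imposed. Being a diffeomorphism is an open condition on $T$, so the local results hold within that class, which contains the examples (3) when $\varepsilon$ is small.

**Sources of the methods.** The complex formalism and the second kernel in Lemma 3 come from the Kolosov–Muskhelishvili and Sherman–Lauricella theory [M2]. The genericity argument follows the scheme of Smale and Foias–Temam [FT]. Loss of the complementing condition as an alternative in global continuation appears in Healey–Simpson [HS].

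## 2. Standard tools

All operators are real-linear, and $\approx$ means equality modulo a compact operator. We write $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$ and $\nabla^\perp=(-\partial_2,\partial_1)$. For a matrix $H$, put $\operatorname{rot}H=H_{21}-H_{12}$.

For a bounded $C^{1,\alpha}$ domain $A$, let $C^{-1,\alpha}(A)=\{\operatorname{div}G:G\in C^\alpha(\overline A)\}$, with the quotient norm. It contains $L^q(A)$ continuously, by the Newton potential and Morrey's embedding. We use the following known results.

**(S) Schauder theory** [GM, CD]. Let $G\in C^{-1,\alpha}(A)$, $\varphi\in C^\alpha(\overline A)$ and $v_0\in C^{1,\alpha}(\partial A)$, with $\int_A\varphi$ equal to the outward flux of $v_0$. The problem
$$-\Delta v+\nabla\pi=G,\qquad \operatorname{div}v=\varphi,\qquad v|_{\partial A}=v_0$$
has a weak solution in $H^1\times L^2$, unique up to a constant in $\pi$. This solution lies in $C^{1,\alpha}\times C^\alpha$. Likewise, the Dirichlet Laplacian has a bounded inverse $C^{-1,\alpha}\to C^{1,\alpha}$ [GT, Theorem 8.34].

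**(W) Whitney extension** [St, Chapter VI]. Whitney jets of class $C^{k,\beta}$ on a compact set extend to $C^{k,\beta}(\mathbb R^2)$ by a bounded linear operator that does not depend on $\beta\in(0,1)$.

**(C) Cauchy integrals** [M1]. Let $\Pi_+$ and $\Pi_-$ project onto the Fourier modes $j\ge0$ and $j<0$. They are bounded on $C^\alpha(\mathbb T)$. If $a\in C^\alpha(\mathbb T)$ has no zeros, the Toeplitz operator $\Pi_\pm a$ on $\Pi_\pm C^\alpha$ is Fredholm, of complex index $\mp\operatorname{wind}a$.

For a counterclockwise $C^{1,\alpha}$ Jordan curve $z(t)$, the Cauchy integral of $\varphi\in C^\alpha$ has interior limit
$$Q\varphi(t_0)=\varphi(t_0)+\frac1{2\pi i}\int\frac{(\varphi(t)-\varphi(t_0))\,z'(t)}{z(t)-z(t_0)}\,dt$$
and exterior limit $Q\varphi-\varphi$. For $z=e^{it}$, we have $Q=\Pi_+$.

## 3. Formulation near an arbitrary equilibrium

### 3.1 The interface condition

The matrix $\nabla v$ acts on $\xi\in\mathbb C$ by $\xi\mapsto\partial v\,\xi+\bar\partial v\,\bar\xi$. Transposition replaces $\partial v$ by its conjugate. If $\operatorname{div}v=0$, then $\partial v=\frac i2\operatorname{curl}v$. With $\tau=in$, we have $i\partial_\tau v=-\partial v\,n+\bar\partial v\,\bar n$. Hence
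$$(\nabla v+\kappa\nabla v^\top)n=i(\operatorname{curl}v)\,n+(1+\kappa)\,i\,\partial_\tau v .$$
Also $|\gamma'|n=-i\gamma'$ and $|\gamma'|\operatorname{cof}(\nabla T)n=-iy'$. Since $u=0$ on $\Sigma$, the last line of (1) is equivalent to
$$\big[(m-s+i\mu\operatorname{curl}w)\circ\gamma\big]\,\gamma'=(m+Z)\,y'.\tag{4}$$

### 3.2 Charts

Fix an equilibrium $\mathsf e$. A *chart* at $\mathsf e$ is given by a linear operator $E$ from functions on $\mathbb T$ to functions supported in a fixed compact subset of $D$. We require $(Eh)\circ y=h$, and boundedness in both $C^{1,\alpha}$ and $C^{1,\alpha/2}$. Such an operator exists by (W), applied to jets with zero normal derivative.

Let $\mathcal X$ be the space of
$$x=(W,S,U,P)\in C^{1,\alpha}(\overline\Omega)\times C^\alpha(\overline\Omega)\times C^{1,\alpha}(\overline O)\times C^\alpha(\overline O)$$
with $W=0$ on $\partial B$ and $U=0$ on $\partial O$. For $x$ near $\mathsf e$ and $\theta$ near $0$, put
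$$\Phi=\mathrm{id}+\theta,\qquad Y=(\Phi+W)\circ\gamma,\qquad\Psi=\mathrm{id}+E(Y-y).$$
Then $\Psi$ maps $O$ diffeomorphically onto the region between $Y(\mathbb T)$ and $\partial D$. Write $\nabla_\Psi U=\nabla U(\nabla\Psi)^{-1}$, and define
$$
\begin{aligned}
F_1&=-\operatorname{div}[(\mu\nabla_\Phi W-SI)\operatorname{cof}\nabla\Phi]-(g\circ\Phi)\det\nabla\Phi,\\
F_2&=\nabla W:\operatorname{cof}\nabla\Phi,\\
F_3&=-\operatorname{div}[(\nu\nabla_\Psi U-PI-\rho\,U\otimes U)\operatorname{cof}\nabla\Psi]-(f\circ\Psi)\det\nabla\Psi,\\
F_4&=\nabla U:\operatorname{cof}\nabla\Psi,\\
F_5&=\textstyle\int_OP\det\nabla\Psi,\\
F_6&=[(m-S+i\mu\operatorname{rot}\nabla_\Phi W)\circ\gamma]\,(\Phi\circ\gamma)'-[(m-P+i\nu\operatorname{rot}\nabla_\Psi U)\circ y]\,Y'.
\end{aligned}
$$
By Piola's identity, $F_4$ has mean zero. So $F$ takes values in
$$\mathcal Y=C^{-1,\alpha}(\Omega)\times C^\alpha(\overline\Omega)\times C^{-1,\alpha}(O)\times\{\varphi\in C^\alpha(\overline O):\textstyle\int\varphi=0\}\times\mathbb R\times C^\alpha(\mathbb T;\mathbb C).$$
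By a change of variables and (4), $F(x,\theta,d)=0$ if and only if $(W,S)\circ\Phi^{-1}$ and $(U,P)\circ\Psi^{-1}$ form an equilibrium for $\Omega_\theta$ and $d$.

Suppose another equilibrium $\tilde{\mathsf e}$ with $\theta=0$ lies in this chart, with fluid map $\tilde\Psi$. After the fixed change of variables $\tilde\Psi$, the same chart is a chart at $\tilde{\mathsf e}$, with extension operator $h\mapsto(Eh)\circ\tilde\Psi^{-1}$.

**Lemma 1.** The map $F$ is $C^r$ in $(x,\theta,d)\in\mathcal X\times\Theta\times\mathcal D_r$. For a fixed load that is analytic near $\overline D$, it is analytic in $(x,\theta)$.

*Proof.* Apart from the load terms, $F$ is built from bounded linear maps, products and matrix inversion in the algebra $C^\alpha$. These operations are analytic.

For $\Psi$ near the identity in $C^1$, the map $(f,\Psi)\mapsto f\circ\Psi$ is continuous from $L^q\times C^1$ to $L^q$, by density of $C_c^\infty$. The formula
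$$f\circ(\Psi+\psi)-f\circ\Psi=\int_0^1\big[(\nabla f)\circ(\Psi+t\psi)\big]\psi\,dt$$
then shows that it is $C^1$ on $W^{1,q}\times C^1$. Repeating the argument gives $C^r$ on $W^{r,q}\times C^1$. For analytic $f$, the Taylor series in $\psi$ converges uniformly. The same applies to $g$. ∎

For $(k,\sigma,v,\pi)\in\mathcal X$, put
$$h=k\circ\gamma,\qquad\psi=Eh,\qquad H=\nabla v-\nabla u\nabla\psi,$$
$$\dot Z_S=(-\sigma+i\mu\operatorname{curl}k)\circ\gamma,\qquad\dot Z_F=(-\pi+i\nu\operatorname{rot}H)\circ y .$$
The cofactor map is linear in dimension two. So $L(k,\sigma,v,\pi)$ has components
$$
\begin{aligned}
L_1&=-\mu\Delta k+\nabla\sigma,\qquad L_2=\operatorname{div}k,\\
L_3&=-\operatorname{div}(\nu H-\pi I)-\operatorname{div}[(\nu\nabla u-pI-\rho\,u\otimes u)\operatorname{cof}\nabla\psi]\\
&\quad+\rho\operatorname{div}(u\otimes v+v\otimes u)-(\psi\cdot\nabla)f-f\operatorname{div}\psi,\\
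L_4&=\operatorname{tr}H,\qquad L_5=\textstyle\int_O(\pi+p\operatorname{div}\psi),\\
L_6&=\dot Z_S\gamma'-\dot Z_Fy'-(Z+m)h'.
\end{aligned}\tag{5}
$$
The fluid terms in $L_6$ are of the same order as the elastic term. They are not a compact perturbation, and this is why the index can be nonzero.

## 4. The index formula

**Lemma 2.** Let $a\in C^\alpha$.

(i) The map $\psi\mapsto\partial_1(a\,\partial_2\psi)-\partial_2(a\,\partial_1\psi)$ is compact from $C^{1,\alpha}(\overline A)$ to $C^{-1,\alpha}(A)$.

(ii) The commutators $[\Pi_\pm,a]$ are compact on $C^\alpha(\mathbb T)$.

*Proof.* For smooth $a$, the map in (i) is $\partial_1a\,\partial_2\psi-\partial_2a\,\partial_1\psi$, which is compact into $L^q$. For a trigonometric polynomial $a$, the commutators have finite rank.

In general, approximate $a$ uniformly within $\epsilon$ by such a function $a_\epsilon$, and use
$$\|(a-a_\epsilon)\varphi\|_\alpha\le\epsilon\|\varphi\|_\alpha+C_\epsilon\|\varphi\|_\infty.$$
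This writes the operator as $K_\epsilon+R_\epsilon$, where $K_\epsilon$ is compact and $\|R_\epsilon x\|\le C\epsilon\|x\|+C_\epsilon|x|$. Here $|x|=\|x\|_{C^1}$ in (i), and $|x|=\|x\|_\infty+\|\Pi_+x\|_\infty$ in (ii).

A bounded sequence has a subsequence that is Cauchy for $|\cdot|$ and on which every $K_{1/j}$ converges. The image of that subsequence is Cauchy. ∎

For a matrix field $H$, let $\operatorname{curl}H$ denote the row-wise curl.

**Lemma 3.** Let $A$ be the region between two nested $C^{1,\alpha}$ Jordan curves, and let $z(t)$ parametrize one of them counterclockwise. Put $\Pi=\Pi_+$ for the outer curve and $\Pi=\Pi_-$ for the inner curve.

Let $(H,\pi)\in C^\alpha(\overline A)$ depend boundedly and linearly on an element of a Banach space. Suppose that $\operatorname{tr}H=0$, and that $\operatorname{div}(\nu H-\pi I)\approx0$ and $\operatorname{curl}H\approx0$ in $C^{-1,\alpha}(A)$. Then, on the curve,
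$$(-\pi+i\nu\operatorname{rot}H)\,z'\approx4\nu\,\Pi(Hz')\qquad\text{in }C^\alpha(\mathbb T).$$

*Proof.* **Step 1: a triangular system.** Put $a=(-\pi+i\nu\operatorname{rot}H)/(4\nu)$. Define $b$ by $H\xi=(a-\bar a)\xi+\bar b\,\bar\xi$. Reading vectors as complex numbers, we have
$$\operatorname{div}H=2\bar\partial(a-\bar a)+2\partial\bar b,\qquad\operatorname{curl}H=2i\big(\bar\partial(a-\bar a)-\partial\bar b\big).$$
Therefore
$$8\nu\,\bar\partial a=\operatorname{div}(\nu H-\pi I)-i\nu\operatorname{curl}H\approx0,\qquad\bar\partial b+\partial a=\overline{\bar\partial a+\tfrac i2\operatorname{curl}H}\approx0 .$$
By (S), $4\partial\Delta^{-1}$ is a bounded right inverse of $\bar\partial:C^\alpha\to C^{-1,\alpha}$. Subtracting compact corrections, first from $a$ and then from $b$, we may assume that
$$\bar\partial a=0,\qquad\bar\partial b+\partial a=0.\tag{6}$$

**Step 2: two compact kernels.** Suppose that a kernel $K$ on $\mathbb T^2$ satisfies
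$$|K(t,t_0)|\le C|t-t_0|^{\alpha-1},\qquad|\partial_{t_0}K(t,t_0)|\le C|t-t_0|^{\alpha-2},\qquad\int K(t,t_0)\,dt=0.\tag{7}$$
The increment of $\int K(t,\cdot)\varphi(t)\,dt$ between $t_0$ and $t_1$ equals
$$\int\big(K(t,t_1)-K(t,t_0)\big)\big(\varphi(t)-\varphi(t_0)\big)\,dt.$$
Split the integral at $|t-t_0|=2|t_1-t_0|$. For $0<\beta<\min(\alpha,1-\alpha)$, both parts are at most $C\|\varphi\|_\beta|t_1-t_0|^{\alpha+\beta}$. So $K$ defines a compact operator on $C^\alpha$.

The function $\delta(t,t_0)=(z(t)-z(t_0))/(e^{it}-e^{it_0})$ is continuous and has no zeros. Since $z'\in C^\alpha$, its first derivatives are $O(|t-t_0|^{\alpha-1})$ and its mixed derivative is $O(|t-t_0|^{\alpha-2})$. Hence the kernels
$$K_1=\frac{\partial_t\delta}{\delta},\qquad K_2=\partial_t\frac{\overline{z(t)}-\overline{z(t_0)}}{z(t)-z(t_0)}=-\partial_t\Big(e^{-i(t+t_0)}\frac{\bar\delta}{\delta}\Big)$$
satisfy (7). The integral of $K_2$ vanishes by periodicity. The integral of $K_1$ is the difference of two principal values, each equal to $\pi i$. Since $Q-\Pi_+$ has kernel $K_1/(2\pi i)$, we get $Q\approx\Pi_+$.

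**Step 3: Cauchy's theorem.** For $\zeta\notin\overline A$, (6) shows that the forms
$$\frac{a\,dz}{z-\zeta},\qquad\frac{b\,dz}{z-\zeta}-a\,d\Big(\frac{\bar z-\bar\zeta}{z-\zeta}\Big)$$
are closed in $A$. Their integrals over $\partial A$ therefore vanish.

Let $\zeta\to z(t_0)$ along the normal. The other boundary curve contributes a smooth function of $\zeta$, hence a compact operator. In the last term we may replace $a$ by $a-a(z(t_0))$. Dominated convergence then shows that its integral over our curve tends to $\int K_2\,a\,dt$.

By (C) and Step 2, the traces satisfy $a\approx\Pi a$ and $b\approx\Pi b$. Conjugation exchanges $\Pi_+$ and $\Pi_-$ up to finite rank. So Lemma 2(ii) gives
$$\Pi(Hz')=\Pi\big((a-\bar a)z'+\bar b\,\bar z'\big)\approx az'.\qquad∎$$

**Proof of Theorem 1.** Write $L'=(L_1,\dots,L_5)$ and $\mathcal X_0=\ker L'$.

*Reduction to the interface.* We first check that $(L',h'):\mathcal X\to\mathcal Y$ is Fredholm of index $0$. It is block triangular, with a solid block and a fluid block.

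- By (S), $(k,\sigma)\mapsto(L_1,L_2,h)$ has one-dimensional kernel and cokernel. The map $h\mapsto h'$ from $C^{1,\alpha}(\mathbb T)$ to $C^\alpha(\mathbb T)$ also has index $0$.
- For $k=0$, the map $(v,\pi)\mapsto(L_3,L_4,L_5)$ is an isomorphism plus the compact convective term.

In particular, the range of $L'$ has finite codimension $c_0$. For any bounded $\Lambda:\mathcal X\to C^\alpha(\mathbb T)$, the operator $(L',\Lambda)$ has the same kernel as $\Lambda|_{\mathcal X_0}$, and its corank is larger by $c_0$. Thus $x\mapsto h'$ has index $c_0$ on $\mathcal X_0$.

Consequently, if $L_6\approx Mh'$ on $\mathcal X_0$ for a bounded operator $M$ on $C^\alpha(\mathbb T)$, then $L$ is Fredholm exactly when $M$ is, and their indices agree.

*Computation of $M$.* Work on $\mathcal X_0$. Lemma 3, applied in $\Omega$ to $(\nabla k,\sigma)$ with $\mu$ in place of $\nu$, gives
$$\dot Z_S\gamma'\approx4\mu\,\Pi_+h'.$$

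In the fluid, $\operatorname{curl}H=-\operatorname{curl}(\nabla u\nabla\psi)$ and the cofactor term of $L_3$ are sums of operators of the type in Lemma 2(i). The convective and load terms of $L_3$ are compact because $C^{1,\alpha}$ embeds compactly in $C^1$. So Lemma 3 applies in $O$ and gives $\dot Z_Fy'\approx4\nu\,\Pi_-(Hy')$.

On $\Sigma$ we have $v=0$ and $\psi\circ y=h$, so $Hy'=-(\nabla u)h'$. Moreover, $4\nu\,\partial u=Z-\bar Z$ and $\partial u\,y'+\bar\partial u\,\bar y'=0$ there. Hence
$$4\nu(\nabla u)\xi=(Z-\bar Z)\big(\xi-(y'/\bar y')\,\bar\xi\big)\qquad\text{on }\Sigma.\tag{8}$$
Substituting in (5) and using Lemma 2(ii), we obtain $L_6\approx Mh'$ with
$$M\xi=(4\mu-m-Z)\,\Pi_+\xi-(m+\bar Z)\,\Pi_-\xi-(Z-\bar Z)\frac{y'}{\bar y'}\,\overline{\Pi_+\xi}.\tag{9}$$

*The index of $M$.* Modulo compact operators, the last term of (9) maps $\Pi_+C^\alpha$ into $\Pi_-C^\alpha$. So $M$ is triangular modulo compact operators. Its diagonal entries are the Toeplitz operators $T_\pm=\Pi_\pm a_\pm$, where
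$$a_+=4\mu-m-Z,\qquad a_-=-(m+\bar Z).$$
If $\mathsf e$ is elliptic, (C) shows that $M$ is Fredholm, with real index $-2\operatorname{wind}a_++2\operatorname{wind}a_-=\iota(\mathsf e)$.

For the converse, suppose first that $T_\pm$ has closed range and finite-dimensional kernel. Then
$$\|\xi\|_\alpha\le C(\|T_\pm\xi\|_\alpha+\|\xi\|_\infty)\qquad\text{on }\Pi_\pm C^\alpha.$$
If $a_\pm$ has a zero, take a smooth $\chi$ with $\max|\chi|=1$, supported where $|a_\pm|<\epsilon$. Put $\xi_j=j^{-\alpha}\chi e^{\pm ijt}$. Then $\|\xi_j\|_\infty$ and $\|\xi_j-\Pi_\pm\xi_j\|_\alpha$ tend to $0$. Also $\liminf\|\xi_j\|_\alpha\ge c>0$ and $\limsup\|a_\pm\xi_j\|_\alpha\le C\epsilon$, with constants independent of $\epsilon$. For small $\epsilon$ this contradicts the estimate, so $a_\pm$ has no zeros.

Now let $M$ be Fredholm. By triangularity, $T_-$ has closed range and finite-dimensional kernel. So $a_-$ has no zeros and $T_-$ is Fredholm. Then $T_+$ is Fredholm too, and $a_+$ has no zeros. ∎

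A different normalization of the pressure changes $L$ by an operator of rank at most one. It therefore does not affect Theorem 1.

## 5. Generic regularity and continuation

**Lemma 4.** The range of $L$ does not depend on the chart. In particular, regularity is a property of the equilibrium.

*Proof.* Changing $E$ adds to $\psi$ a field $\psi_0\in C^{1,\alpha}$ that vanishes on $\partial O$. Put
$$(v_0,\pi_0,H_0)=(\psi_0\cdot\nabla)(u,p,\nabla u),\qquad\text{so that}\qquad H_0=\nabla v_0-\nabla u\nabla\psi_0.$$

Consider a ball in $O$ whose radius $\delta$ is a quarter of the distance from its center to $\partial O$. Subtract from $u$ its affine Taylor polynomial, and from $p$ a constant. The interior $H^2$ estimate for the Stokes system, with force in $L^q$, bounds the root mean square of $(\nabla^2u,\nabla p)$ on the ball by $C\delta^{\alpha-1}$. So the root mean square of $(H_0,\pi_0)$ is $O(\delta^\alpha)$. It follows that $v_0\in H_0^1\cap C^\alpha$ and $\pi_0\in L^2$.

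The pair $(u,p)\circ(\mathrm{id}+t\psi_0)$ solves $F_3=F_4=0$ with $\Psi=\mathrm{id}+t\psi_0$. Differentiating at $t=0$ in distributions shows that $(v_0,\pi_0,\psi_0)$ satisfies $L_3=L_4=0$. Also $L_5=\int_O\operatorname{div}(p\psi_0)=0$.

By (S), $(v_0,\pi_0)\in C^{1,\alpha}\times C^\alpha$. The $O(\delta^\alpha)$ bound now forces $H_0=0$ and $\pi_0=0$ on $\partial O$. Therefore the new operator applied to $(k,\sigma,v+v_0,\pi+\pi_0)$ equals the old operator applied to $(k,\sigma,v,\pi)$. The argument is symmetric in the two charts. ∎

**Lemma 5.** Let $\mathsf e$ be elliptic, and let $\mathcal Z$ be a linear subspace with $\operatorname{ran}L\subset\mathcal Z\subset\mathcal Y$. Then $\mathcal Z$ contains every distributional limit of a bounded sequence in $\mathcal Z$.

*Proof.* Since $L$ is Fredholm, we can write the sequence as $Lx_j+z_j$, with $x_j$ bounded and $z_j$ bounded in a fixed finite-dimensional subspace of $\mathcal Z$. Along a subsequence, $z_j\to z$, and $x_j\to x\in\mathcal X$ in the norms with exponent $\alpha/2$. By (5), $Lx_j\to Lx$ in distributions. The limit is therefore $Lx+z$. ∎

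**Lemma 6.** At an elliptic equilibrium, $\operatorname{ran}L+D_dF(C_c^\infty\times C_c^\infty)=\mathcal Y$.

*Proof.* We have $D_dF(\dot f,\dot g)=-(\dot g,0,\dot f,0,0,0)$. By mollification and Lemma 5, the sum contains the whole first and third factors of $\mathcal Y$. It remains to show that $(L_2,L_4,L_5,L_6)$ is onto.

By (S), we can choose $k$ to prescribe $L_2$, since its flux through $\Gamma$ is free. We then choose $v$ to prescribe $L_4$, and a constant $\pi$ to prescribe $L_5$.

To adjust $L_6$, let $c\in C^\alpha(\Gamma)$ be real. The jet $\zeta=0$, $\nabla\zeta=0$, $\nabla^2\zeta=c\,n\otimes n$ on $\Gamma$ satisfies Whitney's conditions, because $|n(z)\cdot(z-z')|\le C|z-z'|^{1+\alpha}$ for $z,z'\in\Gamma$. Extend it to $\zeta\in C^{2,\alpha}$ supported near $\Gamma$.

Adding $(\nabla^\perp\zeta,\sigma,0,0)$ leaves $h,L_2,L_4,L_5$ unchanged. It changes $L_6$ by $[(-\sigma+i\mu c)\circ\gamma]\gamma'$, which is an arbitrary element of $C^\alpha(\mathbb T;\mathbb C)$. ∎

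**Lemma 7 (compactness).** Let $\mathsf e_j$ be equilibria for loads $d_j\to d$ in $\mathcal D_r$, with $\mathcal N(\mathsf e_j)\le R$. Then a subsequence converges to an equilibrium $\mathsf e$ for $d$ with $\mathcal N(\mathsf e)\le R$. The convergence holds in the norm of $\mathcal X$, in every chart at $\mathsf e$.

*Proof.* By Arzelà–Ascoli, we may assume that $(w_j,s_j)\to(w,s)$ in $C^{1,\alpha/2}\times C^{\alpha/2}$. The bound on $\mathcal N$ makes the limit $y$ a regular counterclockwise Jordan curve in $D$.

The maps $\Psi_j=\mathrm{id}+E(y_j-y)$ are bounded in $C^{1,\alpha}$ and tend to the identity in $C^1$. Along a further subsequence, $(u_j,p_j)\circ\Psi_j\to(u,p)$ in $C^1\times C^0$. The limit does not depend on $E$. It is an equilibrium $\mathsf e$, and $\mathcal N(\mathsf e)\le R$ by lower semicontinuity.

Let $x_j$ represent $\mathsf e_j$ in the chart. Apart from the load terms, each component of $F$ is a bounded linear image of a smooth pointwise function of the fields and their gradients. The increments $\varphi_j$ of these arguments are bounded in $C^\alpha$ and tend to $0$ uniformly. So the first-order Taylor remainder has $C^\alpha$ norm at most
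$$C\|\varphi_j\|_\infty\|\varphi_j\|_\alpha\to0.$$
The increments of the load terms, and their linearizations, tend to $0$ in $L^q$.

Since $F(x_j,0,d_j)=F(\mathsf e,0,d)=0$, it follows that $L(x_j-\mathsf e)\to0$ in $\mathcal Y$. By Theorem 1, $L$ is Fredholm. The bounded sequence $x_j$ is therefore precompact in $\mathcal X$, and its only possible limit is $\mathsf e$. ∎

By Lemma 7, for convergent loads, convergence in a chart to an elliptic equilibrium is equivalent to boundedness of $\mathcal N$ together with $L^1$ convergence of the fields extended by zero. So the charts define a single Hausdorff topology on the elliptic pairs $(\mathsf e,d)$. On each set $\{\mathcal N\le R\}$ this topology is metrizable, and the projection to the load is proper.

**Proof of Theorem 2.** Parts (b) and (c) follow from Lemma 1, Theorem 1 and the implicit function theorem, after splitting off $\ker L$. Transported by $\Phi$ and $\Psi$, the functional $\mathcal J$ is a $C^r$ function of $(x,\theta)$. In case (b), $L$ is invertible, so $\ell\in\mathcal Y^*$ exists and is unique. The formula for $\mathcal J'$ follows from $L\,x'(0)V=-D_\theta F\,V$.

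*Part (d).* Let $d=0$. Testing the fluid equation with $u$ gives $u=0$, and then $p=0$. Testing the solid equation with $w$ gives $\int(\nabla w+\kappa\nabla w^\top):\nabla w=0$. Since $w=0$ on $\partial B$, we get $w=0$, and the interface condition gives $s=0$. So the rest state is the only equilibrium for $d=0$. The same argument shows that $L$ is injective there. As $Z=0$, the index is $0$, and $L$ is invertible.

*Part (a).* For an integer $R\ge1$, let $\mathcal G_R$ be the set of loads $d$ with the following two properties.

1. $L$ is onto at every equilibrium for $d$ with $\mathcal N\le R$.
2. The derivative of $(x,\lambda)\mapsto F(x,0,\lambda d)$ is onto at every equilibrium for $\lambda d$ with $|\lambda|\le R$ and $\mathcal N\le R$.

Surjectivity is an open condition, so $\mathcal G_R$ is open by Lemmas 4 and 7.

To prove density, fix a load $d_0\in C_c^\infty$. Let $K$ be the compact set of pairs $(\lambda,\mathsf e)$ occurring in property 2 for $d_0$. By Lemma 6, part (d) and compactness, there is a finite-dimensional space $G$ of $C_c^\infty$ loads with the following property. In finitely many chart neighborhoods covering $K$, the $C^\infty$ map
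$$(x,\lambda,\delta)\mapsto F(x,0,\lambda(d_0+\delta)),\qquad\delta\in G,$$
has surjective Fredholm derivative with respect to $(x,\delta)$.

Its zero sets, and their slices $\lambda=1$, are finite-dimensional smooth manifolds. Cover $K$ by finitely many coordinate patches of these zero sets. By Lemma 7, for small $\delta$ the patches contain all the pairs occurring in property 2 for $d_0+\delta$.

By Sard's theorem, almost every $\delta$ is a regular value of the projections to $G$ of all the patches and slices. For such a small $\delta$, the load $d_0+\delta$ has properties 1 and 2. Since $C_c^\infty$ is dense in $\mathcal D_r$, the set $\mathcal G_R$ is dense. Take $\mathcal G=\bigcap_R\mathcal G_R$ and apply Baire's theorem. ∎

For $r=1$, the same proof gives a dense $G_\delta$ set in $H^2\times H^2\subset\mathcal D_1$, the class of loads used in [CLS].

**Proof of Theorem 3.** Let $\mathcal S$ be the set of pairs $(\lambda,\mathsf e)$ such that $\mathsf e$ is an elliptic equilibrium of index $0$ for $\lambda d$. The index is locally constant. By property 2, $\mathcal S$ is a one-dimensional manifold without boundary. By Lemma 7, the sets $\mathcal S\cap\{|\lambda|\le R,\ \mathcal N\le R\}$ are compact. So $\mathcal S$ is second countable, and its components are lines or circles.

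By the proof of Theorem 2(d), $\lambda$ vanishes only at the rest state, and it changes sign there. The component of the rest state is therefore a line. Its half with $\lambda\ge0$ is a closed subset of $\mathcal S$ homeomorphic to $[0,\infty)$. It eventually leaves every compact set, so $\lambda+\mathcal N\to\infty$ along it.

Finally, $L$ fails to be onto exactly at the critical points of $\lambda$ in the local $C^1$ parametrizations of $\mathcal S$. By the one-dimensional Sard theorem, the critical values form a null set. ∎

## 6. Proof of Theorem 4

Now $\rho=0$ and $\gamma=e^{it}$, so $\tau=\gamma'=i\gamma$.

Given smooth functions $Z_0,Z_1:\mathbb T\to\mathbb C$, choose real functions $\zeta,p\in C_c^\infty(D\setminus\overline B)$ such that $p$ has mean zero on $D\setminus\overline{D_0}$ and
$$\zeta=0,\qquad\nabla\zeta=0,\qquad-p+i\Delta\zeta=Z_0,\qquad\partial_n(-p+i\Delta\zeta)=Z_1\qquad\text{on }\Gamma.$$
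They can be chosen linearly and continuously in $(Z_0,Z_1)$. To do so, use Taylor polynomials in $|z|-1$ times a fixed cutoff, and correct the mean with a fixed bump function away from $\Gamma$. Put
$$w=\mu^{-1}\nabla^\perp\zeta,\qquad u=\nu^{-1}\nabla^\perp\zeta,\qquad s=p,\qquad f=g=\nabla p-\Delta\nabla^\perp\zeta.$$
Then $y=\gamma$ and (4) holds. So this is an equilibrium $\mathsf e(Z_0,Z_1)$ with wall stress $Z_0$. Since $\rho=0$, (S) shows that $L'$ is onto.

### Part (a)

At $\mathsf e(i\lambda,0)$, the operator $L$ is affine in $\lambda\in\mathbb R$. It is Fredholm of index $0$ for every $\lambda$, and invertible for $\lambda=0$. By the analytic Fredholm theorem, it is invertible outside a discrete set of $\lambda$. Here $|Z|=|\lambda|$.

### Part (b)

Let $\eta=\epsilon e^{-iNt}$ with $0<\epsilon(1+N)<\mu$. Take $Z_0=-m+\eta$, and let $Z_1$ be a trigonometric polynomial. The index is $2N$, and (3) holds if $\epsilon$ and $Z_1$ are small. By Theorem 2(c), it suffices to find a small $Z_1$ for which $L$ is onto.

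By (S), $\mathcal X_0$ is parametrized by $(h,c)$, where $\int h\cdot n\,dt=0$ and $c$ is the mean of $\sigma$. Since $u$ and $p$ are smooth, we may introduce
$$\hat u=v-(\psi\cdot\nabla)u,\qquad\hat p=\pi-\psi\cdot\nabla p.$$
The equations $L_3=L_4=L_5=0$ say that $(\hat u,\hat p)$ solves the homogeneous Stokes system, with
$$\hat u=-(\nabla u)h\ \text{ on }\Gamma,\qquad\hat u=0\ \text{ on }\partial D,\qquad\int_O\hat p=\int_\Gamma p\,h\cdot n.$$
These data do not involve $Z_1$. With $\hat Z=(-\hat p+i\nu\operatorname{curl}\hat u)\circ\gamma$, the restriction of $L_6$ to $\mathcal X_0$ is
$$\mathcal R(h,c)=\big[\dot Z_S-\hat Z-(h\cdot\tau)\eta'-(h\cdot n)Z_1\big]\gamma'-\eta h'.\tag{10}$$
This operator has index $2N$, and $L$ is onto exactly when $\mathcal R$ is. Also, $\varphi\in\operatorname{ran}\mathcal R$ exactly when $(0,\dots,0,\varphi)\in\operatorname{ran}L$. So by Lemma 5, $\operatorname{ran}\mathcal R$ is closed under uniform limits of sequences bounded in $C^\alpha$.

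**Step 1: a nonzero element of $\ker\mathcal R$ has $h\cdot n\not\equiv0$.**

Suppose that $h=\beta\tau$ with $\beta$ real. Then $\hat u=0$ and $\hat p=0$, so $\mathcal R(h,c)=0$ reads $\dot Z_S\gamma'=(\eta h)'$. The function $-\sigma+i\mu\operatorname{curl}k$ is holomorphic in $\Omega$, and $k=0$ on $\partial B$. Green's formula gives
$$\mu\int_\Omega(\operatorname{curl}k)^2=\operatorname{Im}\int\dot Z_S\,\bar h\,\gamma'\,dt=\operatorname{Im}\int(\eta h)'\,\bar h\,dt=\int\big(\operatorname{Re}\eta+\tfrac12\operatorname{Im}\eta'\big)\beta^2\,dt.$$
On the other hand,
$$\tfrac14\int_\Omega(\operatorname{curl}k)^2\ge\int_\Omega\big(|\partial k|^2-|\bar\partial k|^2\big)=\tfrac12\operatorname{Im}\int\bar hh'\,dt=\tfrac12\int\beta^2\,dt.$$
Thus $2\mu\int\beta^2\le\epsilon(1+N/2)\int\beta^2$, which forces $\beta=0$. Then $k=0$, and $\dot Z_S=0$ gives $c=0$.

**Step 2: for $(h,c)\in\ker\mathcal R$, the function $h$ is real-analytic.**

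Call a linear function of $(h,c)$ a *remainder* if its values are real-analytic on $\mathbb T$ and are bounded in sup norm by $C(\|h\|_{H^{1/2}}+|c|)$.

For each of the Stokes solutions $(k,\sigma)$ and $(\hat u,\hat p)$, the functions $a,b$ of Lemma 3 satisfy (6) exactly. So $a$ and $b+(\bar z-1/z)\partial a$ are holomorphic in a one-sided collar of the unit circle. The second function has boundary value $b$, because $|\partial a|\le C\big||z|-1\big|^{\alpha-1}$.

The functions $(I-\Pi)a$ and $(I-\Pi)b$ are thus the halves of Laurent series that converge across the circle. They are controlled by values on a circle inside the collar. By the energy estimate and interior estimates, they are remainders.

It follows that $\dot Z_S\gamma'-4\mu\Pi_+h'$ and $\hat Z\gamma'-4\nu\Pi_-(\hat u\circ\gamma)'$ are remainders. Commutators of $\Pi_\pm$ with trigonometric polynomials also produce only remainders. Put $h_\pm=\Pi_\pm h$. Using (8), we obtain
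$$\mathcal R(h,c)=(4\mu-\eta)h_+'-\bar\eta\,h_-'+(\eta-\bar\eta)\gamma^2\,\overline{h_+'}+\mathcal Bh+\text{remainder},\tag{11}$$
where $\mathcal Bh$ is a combination of $h_\pm$ and $\overline{h_\pm}$ with trigonometric polynomial coefficients.

Let $\mathcal R(h,c)=0$. Apply $\Pi_+$ to (11), and separately apply $\Pi_-$ and conjugate. This gives a linear system of ordinary differential equations for $(h_+,\overline{h_-})$, with analytic coefficients and analytic right-hand side. Its leading matrix is triangular, with nonvanishing diagonal entries $4\mu-\eta$ and $-\eta$. Hence $h$ is analytic.

**Step 3: for a finite set $S_0\subset\mathbb T$, the map $(h,c)\mapsto\mathcal R(h,c)|_{S_0}\in\mathbb C^{S_0}$ is onto.**

Let $\chi$ be a trigonometric polynomial, and put $h_j=(ij)^{-1}\chi e^{ijt}$. For large $j$, we have $h_j=\Pi_+h_j$ and $\int h_j\cdot n\,dt=0$. Also $h_j\to0$ uniformly and in $H^{1/2}$.

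By simultaneous Diophantine approximation, $e^{ijt}\to1$ on $S_0$ along a subsequence. Along it, (11) gives
$$\mathcal R(h_j,0)\to(4\mu-\eta)\chi+(\eta-\bar\eta)\gamma^2\bar\chi\qquad\text{on }S_0.$$
Since $|\eta-\bar\eta|<|4\mu-\eta|$, these limits take arbitrary values on $S_0$. The image is a dense subspace of a finite-dimensional space, so it is the whole space.

**Step 4: choice of $Z_1$.**

Among the trigonometric polynomials $Z_1$ for which (3) holds, choose one that minimizes $\dim\ker\mathcal R$. Since the index is positive, there is a nonzero $(h,c)\in\ker\mathcal R$. By Steps 1 and 2, the zero set $S_0$ of $h\cdot n$ is finite.

We claim that $\varphi\gamma'(h\cdot n)\in\operatorname{ran}\mathcal R$ for every trigonometric polynomial $\varphi$. Replace $Z_1$ by $Z_1+\delta\varphi$, with $\delta$ small and real. By the Lyapunov–Schmidt reduction, the new kernel is isomorphic to the kernel of a map
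$$\delta A_\varphi+O(\delta^2):\ker\mathcal R\to\operatorname{coker}\mathcal R.$$
By (10), $A_\varphi(h,c)$ is the class of $-\varphi\gamma'(h\cdot n)$. If $A_\varphi\ne0$, the kernel dimension drops for small $\delta\ne0$. This contradicts minimality and proves the claim.

Using Fejér means and the closure property of the range, the claim extends to all $\varphi\in C^\alpha$. So the range contains every $C^\alpha$ function that vanishes near $S_0$.

A $C^\alpha$ function that vanishes on $S_0$ is a uniform limit of such functions, bounded in $C^\alpha$: multiply it by cutoffs at shrinking scales. So it also lies in the range. By Step 3, $\mathcal R$ is onto. This proves (b).

### Part (c)

Consider $\mathsf e(-m+\epsilon e^{it},0)$ with $\epsilon$ small. It satisfies (3) and has index $-2$, so $L$ is not onto. Since $L'$ is onto, Lemma 5 gives a smooth $\varphi$ with $(0,\dots,0,\varphi)\notin\operatorname{ran}L$.

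Suppose that a family as in the statement exists. Since $\rho=0$, the transported fluid fields are uniquely determined by $Y$, and they are $C^1$ functions of $Y$ by the implicit function theorem. So the whole family is differentiable in $\mathcal X$ at $t=0$. Differentiating $F=0$ gives
$$D_\theta F\,V\in\operatorname{ran}L.\tag{12}$$
If (12) fails for our equilibrium, we are done.

Otherwise, let $\delta\ne0$ be small. Let $(\tilde w,\tilde s,\tilde g)$ be the solid fields and load constructed above from $Z_0=0$ and $Z_1=\delta\varphi/((V\cdot n)\gamma')$. Add them to $(w,s,g)$, leaving the fluid unchanged. Since $\tilde w$, $\nabla\tilde w$ and $\tilde s$ vanish on $\Gamma$, the result is an equilibrium with the same $y$, $Z$ and $L$. It still satisfies (3).

Put $\Phi_t=\mathrm{id}+tV$. The pair $(\tilde w,\tilde s)$ solves the solid equations with load $\tilde g$ on the whole plane, and $\tilde w\circ\Phi_t\circ\gamma=O(t^2)$. Therefore
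$$
\begin{aligned}
&F\big((w+\tilde w\circ\Phi_t,\ s+\tilde s\circ\Phi_t,\ u,\ p),\ tV,\ (f,g+\tilde g)\big)-F\big((w,s,u,p),\ tV,\ (f,g)\big)\\
&\qquad=t\,(0,\dots,0,\delta\varphi)+O(t^2).
\end{aligned}
$$
Differentiating at $t=0$ shows that, modulo $\operatorname{ran}L$, the new $D_\theta F\,V$ differs from the old one by $(0,\dots,0,\delta\varphi)$. So (12) fails for the new equilibrium. ∎
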